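\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\avo}{\mathcal A^1_v}
\newcommand{\lpm}{\ell^p_m}
\newcommand{\inv}{^{-1}}
\newcommand{\uv}{\underline v}

\begin{document}

\title[Sharp conditions for the finite section method]{Sharp Decay Conditions and Optimal Rates for the Finite Section Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
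We determine how much off-diagonal decay the finite section method needs in order to converge in $\ell^p$, $p\neq2$. For a monotone weight $v$ on $\zd$, the method converges for all positive invertible matrices in the weighted Schur algebra if and only if $\sum_n \log \uv(n)/(n\log^2 n)=\infty$, where $\uv(n)=\inf_{|k|\ge n}v(k)$. Earlier results require polynomial growth of $v$. Together with a strong form of the Gelfand--Raikov--Shilov condition, the divergence of this series characterizes the monotone weights for which the algebra is inverse-closed and the method converges in all moderately weighted $\ell^p$-spaces. In this range the error is comparable to the error of best approximation. The same estimate holds for non-hermitian matrices, once a boundary layer of equations of fixed width is added to each section.
\end{abstract}

\maketitle

\section{Introduction}

An infinite linear system
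\begin{equation}\label{Axb}
Ax=b,\qquad A=(a_{kl})_{k,l\in\zd},
\end{equation}
has to be made finite before it can be solved numerically. The \emph{finite section method} discards the equations and unknowns outside a cube. If $P_n$ is the projection onto the sequences supported in $C_n=\{-n,\dots,n\}^d$, it replaces \eqref{Axb} by
\begin{equation}\label{fsm}
A_nx_n=P_nb,\qquad A_n=P_nAP_n .
\end{equation}
For positive invertible $A$ and $b\in\ell^2$ the vectors $x_n$ always converge to $x$ in $\ell^2$. The classical theory, including the much harder case of non-hermitian matrices, can be found in \cite{GF74,HRS01,RRS01}.

In other norms, positivity has to be supplemented by off-diagonal decay. Gr\"ochenig, Rzeszotnik, and Strohmer \cite{GRS} proved convergence in weighted spaces $\lpm$, with rates, for positive matrices in several inverse-closed Banach algebras. For a given weight $v$, the largest of these is the Schur algebra $\avo$, in which the rows and columns of $(a_{kl}v(k-l))$ are uniformly summable. For this algebra they assume the Gelfand--Raikov--Shilov (GRS) condition and the growth condition
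\begin{equation}\label{poly}
v(k)\ge c\,(1+|k|)^{\delta}\qquad\text{for some }c,\delta>0 .
\end{equation}
For non-hermitian matrices they solve the least squares problem for $P_rAP_n$. When the entries decay like $|k-l|^{-s}$, their convergence theorem asks for $r\ge n^\alpha$ with $\alpha>2s/(2s-d)$.

Condition \eqref{poly} comes from the theorems on inverse-closedness of Barnes \cite{Bar87} and of Gr\"ochenig and Leinert \cite{GL06}. Polynomial growth also underlies the norm estimates in \cite{Sun07,SS19}, and it is still assumed in the recent extensions \cite{KB24,DS25}. In the opposite direction, Tessera \cite{Tes11} showed that the unweighted Schur algebra is not inverse-closed. To our knowledge the weights between these two cases have not been treated. We obtain the following results.

(a) We find the exact range of monotone weights for which the finite section method converges for all positive invertible $A\in\avo$. In $\ell^p$, $p\ne2$, the criterion is
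\[
\sum_{n\ge2}\frac{\log\uv(n)}{n\log^2n}=\infty,\qquad \uv(n)=\inf_{|k|\ge n}v(k)
\]
(Theorem~\ref{unweighted}). Thus a weight of size $\exp\big(\log|k|/(\log\log|k|)^\gamma\big)$ suffices precisely when $\gamma\le1$, and no power of $\log|k|$ suffices. Below the threshold, for radial weights in dimension $d\ge2$, the method can diverge even though both $A$ and $A\inv$ lie in $\avo$.

(b) For every submultiplicative weight, convergence in all spaces $\lpm$ is equivalent to the inverse-closedness of $\avo$. For monotone weights both are equivalent to the criterion in (a) together with a strong GRS condition (Theorem~\ref{main}). For weights that are not monotone we obtain a necessary condition and a sufficient one, but no explicit characterization. Example~\ref{exirr} shows that the natural candidate is false.

(c) The error $x-x_n$ is comparable to $x-P_nx$ for each individual $b$ (Theorem~\ref{quant}). This contains the rates of \cite{GRS} and shows that they are optimal. For non-hermitian matrices the same estimate holds whenever $r\ge n+K$, where $K$ depends only on $A$ (Theorem~\ref{nonsym}).

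The paper follows this plan. Section~2 reduces convergence to a uniform bound. Section~3 introduces the conditions on the weight and proves inverse-closedness, and Section~4 transfers this property to finite sections. Section~5 contains the counterexamples and the characterizations. Error estimates are derived in Section~6 for positive matrices and in Section~7 for general ones. Section~8 tests the conditions on three examples.

\section{Convergence and Stability of the Finite Section Method}

We write $|k|=\max_i|k_i|$, $t_+=\max\{t,0\}$, and $e_k$ for the standard basis of $\ell^2=\ell^2(\zd)$. The words ``positive'' and ``invertible'' and the norm $\|\cdot\|_{op}$ refer to $\ell^2$. Finite matrices and their inverses are extended by zero. For $m:\zd\to(0,\infty)$ the norm of $\lpm$ is $\|cm\|_p$. We say that the finite section method for $A$ \emph{converges in} $X=\lpm$ if, for every $b\in X$, the vectors $x_n$ converge in $X$ to a solution of \eqref{Axb}.

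The first lemma is the standard estimate for projection methods.

\begin{lemma}\label{cea}
Let $A$ be bounded on $X=\lpm$, let $A_n$ be invertible, and let $Ax=b$ with $x\in X$. Then
\[
\|x-P_nx\|_X\le\|x-x_n\|_X\le\big(1+\|A_n\inv P_nA\|_{X\to X}\big)\|x-P_nx\|_X .
\]
\end{lemma}

\begin{proof}
The lower bound holds because $x_n$ is supported in $C_n$. The upper bound follows from $x_n-P_nx=A_n\inv P_nA(x-P_nx)$.
\end{proof}

If $A$ is positive and invertible, then $\|A_n\inv\|_{op}\le\|A\inv\|_{op}$. Lemma~\ref{cea} then gives the classical convergence in $\ell^2$, which in turn yields a test for divergence.

\begin{lemma}\label{div}
Let $A$ be positive and invertible and $X=\lpm$, $1\le p<\infty$. Suppose that no constant $C$ satisfies $\|A\inv c\|_X\le C\|c\|_X$ for all finitely supported $c$. Then $\|A_n\inv\|_{X\to X}\to\infty$, and $\sup_n\|x_n\|_X=\infty$ for some $b\in X$.
\end{lemma}

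\begin{proof}
Since $A_n\inv c\to A\inv c$ entrywise, Fatou's lemma gives
\[
\|A\inv c\|_X\le\liminf_n\|A_n\inv\|_{X\to X}\,\|c\|_X .
\]
This proves the first claim. The second follows from the uniform boundedness principle.
\end{proof}

\section{Weights and Banach Algebras of Matrices}

\textbf{Algebras.} A weight $v:\zd\to(0,\infty)$ is \emph{admissible} if it is even, $v(0)=1$, and $v(k+l)\le v(k)v(l)$. Then $\omega=\log v$ is non-negative and subadditive. Throughout, $v$ is admissible. It satisfies the \emph{GRS condition} if $v(nk)^{1/n}\to1$ for all $k$. For any even function $u\geq 1$ put
\[
\|A\|_{(u)}=\max\Big\{\sup_k\sum_l|a_{kl}|u(k-l),\ \sup_l\sum_k|a_{kl}|u(k-l)\Big\}.
\]
The \emph{Schur algebra} $\avo$ is defined by the norm $\|\cdot\|_{(v)}$. For $v\equiv1$ we write $\cA^1$ and $\|\cdot\|_{(1)}$. We also use the algebras $\cC_v$ and $\cA_v$ with the norms
\[
\|A\|_{\cC_v}=\sum_l\sup_k|a_{k,k-l}|\,v(l),\qquad \|A\|_{\cA_v}=\sup_{k,l}|a_{kl}|\,v(k-l).
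\]
For $\cA_v$ it is assumed that $1/v\in\ell^1$ and $(1/v)*(1/v)\le C/v$. The weight $(1+|k|)^s$, $s>d$, gives the Jaffard class $\cA_s$.

All three are involutive Banach algebras, after renorming in the case of $\cA_v$, and they embed continuously in $\cA^1$. Their norms are translation-invariant and increase with the moduli of the entries. Let $\cM_v$ be the set of positive weights $m$ with $m(k+l)\le C_m\,m(k)v(l)$. Schur's test gives
\begin{equation}\label{schur}
\|A\|_{\lpm\to\lpm}\le C_m\|A\|_{(v)}\qquad(1\le p\le\infty,\ m\in\cM_v);
\end{equation}
see \cite[Lemmas 2 and 5]{GRS}. An algebra is \emph{inverse-closed} if it contains the inverse of each of its invertible elements. This holds for $\cA_s$, $s>d$ \cite{Jaf90}, and for $\cC_v$ under the GRS condition \cite{Bas97}.

\medskip
\textbf{Conditions on the weight.} The growth of $v$ can be measured by distance or by volume:
\[
\uv(t)=\inf_{|k|\ge t}v(k),\qquad v^*(n)=\inf\big\{T:\#\{k:v(k)\le T\}\ge n\big\}.
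\]
The corresponding divergence conditions are
\[
\mathrm{(D)}\quad\sum_{n\ge2}\frac{\log\uv(n)}{n\log^2n}=\infty,
\qquad\qquad
\mathrm{(D^*)}\quad\sum_{n\ge2}\frac{\log v^*(n)}{n\log^2n}=\infty .
\]
For a non-decreasing $g\ge0$ on $\bN$ and any $R>1$, Cauchy condensation shows that
\begin{equation}\label{cond}
\sum_{n\ge2}\frac{g(n)}{n\log^2n},\qquad\int_1^\infty\frac{g(\lceil e^a\rceil)}{a^2}\,da,\qquad\sum_{j\ge0}2^{-j}g\big(\lceil R^{2^j}\rceil\big)
\end{equation}
converge or diverge together. In particular, replacing $g(n)$ by $g(\lceil cn^a\rceil)$ with $a,c>0$ does not affect convergence.

Next, for $L\ge1$ let
\[
\Gamma_n(L)=\sup_{k_1,\dots,k_n\in\zd}\ \frac{v(k_1+\dots+k_n)}{\prod_{i=1}^n\max\{1,v(k_i)/L\}} .
\]
This sequence is submultiplicative in $n$, and $1\le\Gamma_n(L)\le L^n$. The \emph{strong GRS condition} is
\[
\mathrm{(S)}\qquad\lim_{n\to\infty}\Gamma_n(L)^{1/n}=1\quad\text{for every }L\ge1 .
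\]
Taking $k_i=k$ and $L=v(k)$, we see that (S) implies the GRS condition.

We call $v$ \emph{radial} if it is a non-decreasing function of some norm of $k$. We call it \emph{monotone} if it is radial or a non-decreasing function of each of $|k_1|,\dots,|k_d|$.

\begin{lemma}\label{weights}
\textup{(a)} \textup{(D)} implies $\mathrm{(D^*)}$, and $\mathrm{(D^*)}$ implies that $v(k)\to\infty$ as $|k|\to\infty$. For monotone weights \textup{(D)} and $\mathrm{(D^*)}$ are equivalent.

\textup{(b)} Let $v=e^{\psi\circ\delta}$, where $\delta\ge0$ is subadditive on $\zd$ and $\psi$ is concave and non-decreasing with $\psi(0)=0$ and $\psi(t)/t\to0$ as $t\to\infty$. Then $v$ satisfies \textup{(S)}.
\end{lemma}

\begin{proof}
(a) Fewer than $(2n)^d$ points satisfy $|k|<n$, so $\uv(n)\le v^*((2n)^d)$. If $v$ does not tend to infinity, then $v^*$ is bounded. If $v$ is monotone and $|l|\ge n$, then $v(k)\le v(l)$ for at least $cn$ points $k$ on a coordinate axis, with $c>0$ independent of $l$ and $n$. Hence $v^*(\lceil cn\rceil)\le\uv(n)$. The claims now follow from \eqref{cond}.

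(b) We may assume that $\psi$ is unbounded. Given $L\geq 1$ and $\epsilon>0$, choose $t_0>0$ with $\psi(t_0)\ge\log L$, and then $s$ with $t_0\psi(s)/s\le\epsilon$. The function $\tilde\psi(t)=\psi(t+s)-\psi(s)$ is concave, non-decreasing, and vanishes at $0$, so it is subadditive. By concavity, $\tilde\psi(t_0)\le\epsilon$ and $\tilde\psi(t)-\tilde\psi(t_0)\le\psi(t)-\psi(t_0)$ for $t\ge t_0$. Thus $\tilde\psi\le\epsilon+(\psi-\log L)_+$ everywhere, and
\[
\omega\Big(\sum_{i=1}^nk_i\Big)\le\psi(s)+\sum_{i=1}^n\tilde\psi(\delta(k_i))\le\psi(s)+n\epsilon+\sum_{i=1}^n(\omega(k_i)-\log L)_+ .
\]
This says that $\Gamma_n(L)\le e^{\psi(s)+n\epsilon}$.
\end{proof}

In particular, (S) is just the GRS condition for the weights $e^{\psi(\|k\|)}$ with concave $\psi$ that are considered in \cite{GL06}.

\begin{tm}[Inverse-closedness]\label{invclosed}
Assume \textup{(D)}, and let $A\in\avo$ be invertible. Then $A\inv\in\cA^1$. If \textup{(S)} holds as well, then $A\inv\in\avo$.
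\end{tm}

\begin{proof}
Let $\varrho_1$ and $\varrho_v$ denote the spectral radii in $\cA^1$ and $\avo$.

\textbf{Step 1.} We first replace $v$ by a doubling weight. For $a\ge0$ set
\[
g(a)=\log\uv(e^a),\qquad f(a)=\inf_{0\le t\le a}\big(g(t)+a-t\big).
\]
Since $g\geq 0$ is non-decreasing, $f$ is non-decreasing and $1$-Lipschitz, and
\begin{equation}\label{fg}
\min\{g(a/2),a/2\}\le f(a)\le g(a).
\end{equation}
Let $u(0)=1$ and $u(k)=e^{f(\log|k|)}$ for $k\ne0$. Then $1\le u\le v$ and $u(k+l)\le2\max\{u(k),u(l)\}$. Consequently, for $B\in\avo$,
\begin{equation}\label{leib}
\|B^2\|_{(u)}\le4\|B\|_{(u)}\|B\|_{(1)} .
\end{equation}
Split each row and column of $B$ at distance $e^a$ from the diagonal, and apply the Cauchy--Schwarz inequality to the inner part. This gives
\begin{equation}\label{trunc}
\|B\|_{(1)}\le(3e^a)^{d/2}\|B\|_{op}+e^{-f(a)}\|B\|_{(u)}\qquad(a\ge0).
\end{equation}

\textbf{Step 2.} We claim that $\varrho_1(B)\le\|B\|_{op}$ for all $B\in\avo$. If not, there is a $B$ with $\|B\|_{op}=1$ and $\varrho_1(B)=e^\beta>1$. Then $\|B^n\|_{(1)}\ge e^{\beta n}$ for all $n$. Apply \eqref{trunc} to $B^n$ with $a=\beta n/d$. For large $n$ the first term on the right is at most $\frac12\|B^n\|_{(1)}$, so
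\[
\|B^n\|_{(1)}\le2e^{-f(\beta n/d)}\|B^n\|_{(u)} .
\]
By \eqref{leib}, the non-negative numbers $\beta_j=2^{-j}\log\|B^{2^j}\|_{(u)}$ therefore satisfy
\[
\beta_{j+1}\le\beta_j+2^{-j-1}\big(\log8-f(\beta2^j/d)\big)
\]
for large $j$. Hence $\sum_j2^{-j}f(\beta2^j/d)<\infty$. With $c=\beta/(2d)$, \eqref{fg} yields
\[
\sum_j\min\{2^{-j}g(c2^j),\,c\}<\infty .
\]
The terms tend to zero, so $\sum_j2^{-j}g(c2^j)<\infty$. By \eqref{cond} this contradicts (D).

\textbf{Step 3.} We claim that (S) implies $\varrho_v=\varrho_1$ on $\avo$. Let $B'$ have the entries $|b_{kl}|\max\{1,v(k-l)/L\}$. Expanding the $n$-th power as a sum over paths, we get $|(B^n)_{kl}|\,v(k-l)\le\Gamma_n(L)\,((B')^n)_{kl}$. Thus
\[
\|B^n\|_{(v)}\le\Gamma_n(L)\big(\|B\|_{(1)}+\|B\|_{(v)}/L\big)^n .
\]
Take $n$-th roots, let $n\to\infty$, and then let $L\to\infty$. We obtain $\varrho_v(B)\le\|B\|_{(1)}$. Applied to the powers of $B$, this gives $\varrho_v(B)\le\varrho_1(B)$. The reverse inequality is clear.

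\textbf{Step 4.} The matrix $B=I-\|A\|_{op}^{-2}A^*A$ has $\|B\|_{op}<1$. By Step~2 the series $A\inv=\|A\|_{op}^{-2}\sum_nB^nA^*$ converges in $\cA^1$. Under (S) it converges in $\avo$ by Step~3.
\end{proof}

\begin{remark}
The comparison of spectral radii is Hulanicki's method, and inequalities like \eqref{leib} and \eqref{trunc} appear in \cite{Bar87,Sun07,SS19}. Under \eqref{poly} they save a fixed power of the norm at each squaring. The point of Step~2 is that the savings only need to have a divergent sum. Step~3 and Lemma~\ref{weights}(b) adapt the auxiliary weights of \cite{GL06}.
\end{remark}

\begin{prop}\label{necS}
If $\avo$ is inverse-closed, then $v$ satisfies \textup{(S)}.
\end{prop}

\begin{proof}
If (S) fails, then by submultiplicativity there are $L\geq 1$ and $\gamma>1$ with $\Gamma_n(L)\ge\gamma^n$ for all $n$. Put $\beta(k)=\min\{1,L/v(k)\}$. For each $n$ there is a path $z_0,\dots,z_h$ in $\zd$ with $h\le n$ and
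\begin{equation}\label{path}
v(z_h-z_0)\prod_{i=1}^h\beta(z_i-z_{i-1})\ge\gamma^n/2 .
\end{equation}
Erasing loops preserves \eqref{path}, so we may take the points of the path to be distinct. After translations, the paths for different $n$ are disjoint. Define $We_{z_{i-1}}=\beta(z_i-z_{i-1})e_{z_i}$ along each path, and let $W$ vanish on all other basis vectors. Then $\|W\|_{op}\le1$ and $\|W\|_{(v)}\le L$. For $1/\gamma<\lambda<1$ the matrix $I-\lambda W\in\avo$ is invertible. By \eqref{path}, the $(z_h,z_0)$ entry of its inverse is at least $\frac12(\lambda\gamma)^n/v(z_h-z_0)$. Since $n$ is arbitrary, the inverse is not in $\avo$.
\end{proof}

\section{Finite Sections in Matrix Algebras}

The following notion lets us treat all the algebras at once.

\begin{definition}
Let $\cA$ be one of $\avo$, $\cC_v$, $\cA_v$, and let $\cB$ be either $\cA$ or $\cA^1$. We call $(\cA,\cB)$ an \emph{inversion pair} if $A\inv\in\cB$ for every invertible $A\in\cA$.
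\end{definition}

By Theorem~\ref{invclosed}, $(\avo,\cA^1)$ is an inversion pair under (D), and $(\avo,\avo)$ is one under (D) and (S).

\begin{lemma}\label{stack}
Let $(\cA,\cB)$ be an inversion pair and $E\in\cA$. Let $M_j$, $j\in\bN$, be invertible matrices indexed by finite sets $\Omega_j\subset\zd$. If $|(M_j)_{kl}|\le|E_{kl}|$ for all $j,k,l$ and $\sup_j\|M_j\inv\|_{op}<\infty$, then $\sup_j\|M_j\inv\|_{\cB}<\infty$.
\end{lemma}

\begin{proof}
Choose disjoint translates $z_j+\Omega_j$. Let $M$ be the block diagonal matrix that acts as $M_j$ on $z_j+\Omega_j$ and as the identity elsewhere. Then $\|M\|_\cA\le\|E\|_\cA+1$. For $\avo$ and $\cA_v$ this is seen row by row and column by column. For $\cC_v$ it holds because translation preserves diagonals, and each diagonal of each block is bounded by the supremum of the same diagonal of $E$. The matrix $M$ is invertible, so $M\inv\in\cB$. Its blocks are translates of the $M_j\inv$, whence $\|M_j\inv\|_\cB\le\|M\inv\|_\cB$.
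\end{proof}

\begin{cor}\label{stable}
If $(\cA,\cB)$ is an inversion pair and $A\in\cA$ is positive and invertible, then $\sup_n\|A_n\inv\|_\cB<\infty$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{stack} with $M_n=A_n$ and $E=A$.
\end{proof}

\begin{remark}
Assembling the sections into a single operator is a standard device; see \cite{RRS01} and \cite[Section~4]{GRS}. The common majorant $E$ takes the place of the block norm equivalence used in \cite{GRS}, which fails for $\cC_v$. Lemma~\ref{stack} thus answers the question raised before Corollary~10 of that paper. The finite sections of $\cC_v$ are inverse-closed for every GRS weight, and \eqref{poly} is not needed for this algebra.
\end{remark}

\section{Convergence in $\lpm$}

Tessera's example \cite{Tes11} exploits the different growth of $\ell^1$- and $\ell^2$-norms on a tree. To obtain an example with off-diagonal decay, we place a tree inside $\zd$ so that long edges occur only in rare generations.

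\begin{definition}
A \emph{$q$-ary tree in $\zd$} is a subset of $\zd$ with the structure of a rooted tree, with root $0$ in generation $0$, in which every vertex has $q$ children. The tree is \emph{short} if there are $n_j\in\bN$ and $s_j\ge0$ with $\sum_js_j/n_j<\infty$ and the following property. For each $i\ge1$ there is an index $j=j(i)$ such that $n_j$ divides $i$, and $\omega(y-z)\le s_j$ whenever $y$ lies in generation $i$ and $z$ is its parent.
\end{definition}

\begin{lemma}\label{tree}
If $\mathrm{(D^*)}$ fails, then $\zd$ contains a short $q$-ary tree for every $q\ge2$.
\end{lemma}

\begin{proof}
For $j\ge0$ put $N_j=q^{2^j}$ and $t_j=1+\log v^*(N_j^3)$. The set $\{\omega\le t_j\}$ has at least $N_j^3$ points, and $\sum_j2^{-j}t_j<\infty$ by \eqref{cond}.

We construct finite trees $T_0\subset T_1\subset\cdots$, where $T_j$ consists of the generations $0,\dots,2^j-1$ and satisfies $\omega\le t_0+\dots+t_{j-1}$ on $T_j$. Start with $T_0=\{0\}$. The tree $T_j$ has fewer than $N_j$ vertices and exactly $N_j/q$ leaves. Beginning with $y_0=0$, choose $y_1,\dots,y_{N_j}\in\{\omega\le t_j\}$ one at a time so that the translates $y_\sigma+T_j$ are pairwise disjoint. This is possible, because each choice only has to avoid at most $N_j$ translates of $T_j-T_j$, and these contain fewer than $N_j^3$ points. Let $T_{j+1}$ be the union of the translates $y_\sigma+T_j$. Each keeps its tree structure, and the roots $y_1,\dots,y_{N_j}$ are attached to the leaves of $T_j$, $q$ to each leaf.

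An edge added at this stage joins some $z\in T_j$ to some $y_\sigma$, and
\[
\omega(y_\sigma-z)\le s_j:=t_0+\dots+t_j .
\]
By induction, the edges of $\bigcup_jT_j$ that end in generation $i$ are translates of edges added at stage $j$, where $2^j$ is the largest power of $2$ dividing $i$. Since $\sum_j2^{-j}s_j=2\sum_j2^{-j}t_j<\infty$, the tree is short with $n_j=2^j$.
\end{proof}

\begin{prop}\label{bad}
Let $1\le p<2$ and $q^{1/p-1/2}\ge3e$. If $\zd$ contains a short $q$-ary tree, then there is $J\in\avo$ such that $H=I+J^*J$ satisfies $H\inv e_0\notin\ell^p$.
\end{prop}

\begin{proof}
\textbf{Step 1.} By dominated convergence there is $\kappa\geq 0$ with $\sum_j(s_j-\kappa)_+/n_j\le1$. Put $\beta_i=\exp(-(s_{j(i)}-\kappa)_+)$. At most $n/n_j$ indices $i\le n$ have $j(i)=j$, so
\begin{equation}\label{prod}
\beta_1\cdots\beta_n\ge e^{-n}\qquad(n\ge1).
\end{equation}
For $z$ in generation $i-1$ define
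\[
We_z=q^{-1/2}\beta_i\sum_{y\text{ child of }z}e_y ,
\]
and put $We_z=0$ if $z$ is not in the tree. Then $\|W\|_{(v)}\le q^{1/2}e^\kappa$. The columns of $W$ have disjoint supports, so $W^*W$ is diagonal with entries in $[0,1]$.

\textbf{Step 2.} Let $J=I-W$. Then $I\le H\le5I$, so the matrix
\[
N=3I-H=(I-W^*W)+W+W^*
\]
has $\|N\|_{op}\le2$, and $H\inv=\sum_{n\geq 0}3^{-n-1}N^n$. Entrywise we have $N\ge W\ge0$. By \eqref{prod}, each of the $q^n$ vertices $y$ of generation $n$ therefore satisfies
\[
(H\inv e_0)(y)\ge3^{-n-1}(W^ne_0)(y)\ge\tfrac13\,(3e\,q^{1/2})^{-n}.
\]
Every generation thus contributes at least $3^{-p}$ to $\|H\inv e_0\|_p^p$.
\end{proof}

\begin{remark}
The recursive arrangement in Lemma~\ref{tree} is known in computer science as the van Emde Boas layout. The sparse small factors $\beta_i$ resemble those in Kakutani's weighted shift. A related hierarchical construction, F\o lner tilings, leads to the function $\log t/(\log\log t)^{1+\epsilon}$ in the orbit equivalence of $\bZ$ with lamplighter groups \cite{DKLT22}.
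\end{remark}

We can now characterize convergence, first in the unweighted spaces.

\begin{tm}\label{unweighted}
Let $1\le p<\infty$, $p\ne2$.

\textup{(a)} If \textup{(D)} holds, then the finite section method converges in $\ell^p$ for every positive invertible $A\in\avo$.

\textup{(b)} If $\mathrm{(D^*)}$ fails, then there are a positive invertible $A\in\avo$ and $b\in\ell^p$ with $\sup_n\|x_n\|_p=\infty$. Hence, for monotone weights, \textup{(D)} is necessary and sufficient for the conclusion of \textup{(a)}.

\textup{(c)} If $d\ge2$ and $v$ is radial and violates \textup{(D)}, then the matrix in \textup{(b)} can be chosen so that $A\inv\in\avo$ and $\|A_n\inv\|_{\ell^p\to\ell^p}\to\infty$.
\end{tm}

\begin{proof}
(a) By Theorem~\ref{invclosed} and Corollary~\ref{stable}, $A\inv\in\cA^1$ and $\sup_n\|A_n\inv\|_{(1)}<\infty$. Now use \eqref{schur} and Lemma~\ref{cea}.

(b) Apply Lemma~\ref{tree} and Proposition~\ref{bad} with the exponent $\min\{p,p'\}$, where $1/p+1/p'=1$. The matrix $H\inv$ is hermitian, so by duality it is unbounded on the finitely supported vectors of $\ell^p$, whether $p<2$ or $p>2$. Lemma~\ref{div} applies to $A=H$. The last assertion follows from Lemma~\ref{weights}(a).

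(c) The weight $v'(k')=v(k',0)$ on $\bZ^{d-1}$ is radial, and $\underline{v'}(n)\le\uv(Cn)$ for some $C$. So $v'$ violates (D), and hence $\mathrm{(D^*)}$. Let $J$ and $H=I+J^*J$ be the matrices on $\bZ^{d-1}$ constructed for $v'$ in (b). Partition the layers $Z_i=\bZ^{d-1}\times\{i\}$ into the ordered pairs $(Z_{2j},Z_{2j+1})$ and $(Z_{-2j-1},Z_{-2j-2})$, $j\ge0$. On each pair define
\[
F=\begin{pmatrix}I&0\\J&I\end{pmatrix},\qquad
F\inv=\begin{pmatrix}I&0\\-J&I\end{pmatrix},\qquad
A=F^*F=\begin{pmatrix}H&J^*\\J&I\end{pmatrix}.
\]
Since $v(k',\pm1)\le v(0,1)\,v'(k')$, the matrices $F$ and $F\inv$ belong to $\avo$. So do $A$ and $A\inv$, and $A$ is positive. For every $n$, one of $Z_n$ and $Z_{-n}$ is the first member of a pair whose second member does not meet $C_n$. Thus the finite section $H_n$ is a direct summand of $A_n$, and
\[
\|A_n\inv\|_{\ell^p\to\ell^p}\ge\|H_n\inv\|_{\ell^p\to\ell^p}\to\infty
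\]
by Lemma~\ref{div}. The uniform boundedness principle provides $b$.
\end{proof}

In (c) the equation $Ax=b$ is well posed in every $\lpm$ with $m\in\cM_v$. The divergence is caused by the truncation alone, and no subsequence of the sections is stable.

\begin{tm}\label{main}
For an admissible weight $v$ consider the following statements.
\begin{itemize}
\item[(i)] $v$ satisfies \textup{(D)} and \textup{(S)}.
\item[(ii)] $\avo$ is inverse-closed.
\item[(iii)] For every positive invertible $A\in\avo$, all $1\le p<\infty$, and all $m\in\cM_v$, the finite section method converges in $\lpm$.
\item[(iv)] $v$ satisfies $\mathrm{(D^*)}$ and \textup{(S)}.
\end{itemize}
Then \textup{(i)} $\Rightarrow$ \textup{(ii)} $\Leftrightarrow$ \textup{(iii)} $\Rightarrow$ \textup{(iv)}. If $v$ is monotone, all four are equivalent.
\end{tm}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{invclosed}.

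(ii) $\Rightarrow$ (iii) follows from Corollary~\ref{stable}, \eqref{schur}, and Lemma~\ref{cea}.

(iii) $\Rightarrow$ (ii). Theorem~\ref{unweighted}(b) shows that $\mathrm{(D^*)}$ holds, so $v(k)\to\infty$. Because $A\inv=(A^*A)\inv A^*$, it is enough to consider a positive invertible $A\in\avo$. The matrix $A_n\inv$ is hermitian, so there is $l_n\in C_n$ with
\[
\|A_n\inv\|_{(v)}=\sum_k|(A_n\inv)_{k,l_n}|\,v(k-l_n).
\]
Choose $z_1,z_2,\dots$ successively so that the cubes $z_n+C_n$ are disjoint and the points $y_n=z_n+l_n$ satisfy
\[
v(k-y_j)\ge\max_{C_{2n}}v\qquad\text{for all }k\in z_n+C_n\text{ and }j\ne n .
\]
Since $v(k)\to\infty$, only finitely many points are excluded at each step. The weight $m(k)=\inf_jv(k-y_j)$ belongs to $\cM_v$ and equals $v(k-y_n)$ on $z_n+C_n$.

Let $M$ act as $A_n$ on $z_n+C_n$ and as the identity elsewhere. Then $M\in\avo$ is positive and invertible. By (iii) and Lemma~\ref{div} there is a constant $C$ such that
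\[
\|A_n\inv\|_{(v)}=\|M\inv e_{y_n}\|_{\ell^1_m}\le C\|e_{y_n}\|_{\ell^1_m}=C
\]
for all $n$. As $A_n\inv\to A\inv$ entrywise, Fatou's lemma gives $A\inv\in\avo$.

Finally, (iii) implies $\mathrm{(D^*)}$, as we have just seen, and (ii) implies (S) by Proposition~\ref{necS}. For monotone weights, (iv) implies (i) by Lemma~\ref{weights}(a).
\end{proof}

\section{Quantitative Estimates}

Let $(\cA,\cB)$ be an inversion pair. We say that $\cB$ \emph{acts on} $X=\lpm$, $1\le p\le\infty$, if $\|B\|_{X\to X}\le C_X\|B\|_\cB$ for all $B\in\cB$. By \eqref{schur}, $\cA^1$ acts on all $\ell^p$, and $\avo$ and $\cC_v$ act on all $\lpm$ with $m\in\cM_v$. Every invertible $A\in\cA$ is then an isomorphism of $X$.

\begin{tm}\label{quant}
Let $(\cA,\cB)$ be an inversion pair and let $A\in\cA$ be positive and invertible. There is a constant $C_A$ such that, whenever $\cB$ acts on $X$,
\begin{equation}\label{quasi}
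\|x-P_nx\|_X\le\|x-x_n\|_X\le(1+C_AC_X)\,\|x-P_nx\|_X
\end{equation}
for all $b\in X$ and all $n$. If $\cB$ also acts on $Y=\ell^{\tilde p}_{\tilde m}\supseteq X$ and $\varphi(n)=\|I-P_n\|_{X\to Y}$, then
\begin{equation}\label{rate}
c\,\varphi(n)\le\sup_{\|b\|_X\le1}\|x-x_n\|_Y\le C\,\varphi(n)
\end{equation}
with constants $c,C>0$ independent of $n$.
\end{tm}

\begin{proof}
By Corollary~\ref{stable}, $C_A=\sup_n\|A_n\inv P_nA\|_\cB$ is finite, and \eqref{quasi} follows from Lemma~\ref{cea}. For \eqref{rate}, apply \eqref{quasi} in $Y$ and use that $b\mapsto x$ is an isomorphism of $X$.
\end{proof}

\begin{remark}
By H\"older's inequality, $\varphi(n)$ is the $\ell^t$-norm of $\tilde m/m$ on the complement of $C_n$, where $1/t=(1/\tilde p-1/p)_+$. This is the rate in \cite[Theorems 12 and 14]{GRS}. It therefore holds on the whole range of Theorem~\ref{main}, and it is optimal for every positive invertible matrix of the algebra.
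\end{remark}

\section{Non-Symmetric Matrices}

For a general invertible $A$ the square sections may all be singular. Following \cite{GRS}, we use the least squares solution of $P_rAP_nx_{r,n}=P_rb$, that is,
\begin{equation}\label{lsq}
D_{r,n}x_{r,n}=P_nA^*P_rb,\qquad D_{r,n}=P_nA^*P_rAP_n .
\end{equation}
Let $A^{(K)}$ be obtained from $A$ by setting the entries with $|k-l|>K$ equal to zero.

\begin{tm}\label{nonsym}
Let $(\cA,\cB)$ be an inversion pair and let $A\in\cA$ be invertible. There is $K\in\bN$ with
\begin{equation}\label{K}
\|A-A^{(K)}\|_{(1)}\,\|A\inv\|_{op}\le\tfrac12 .
\end{equation}
For every such $K$ and all $r\ge n+K$, the system \eqref{lsq} has a unique solution supported in $C_n$. The estimates \eqref{quasi} and \eqref{rate} hold with $x_{r,n}$ in place of $x_n$, with constants independent of $r$ and $n$.
\end{tm}

\begin{proof}
\textbf{Step 1.} If $\cA$ is $\cC_v$ or $\cA_v$, the suprema of the diagonals of $A$ are summable, so $\|A-A^{(K)}\|_{(1)}\to0$. If $\cA=\avo$, then Lemma~\ref{tree} and Proposition~\ref{bad} force $\mathrm{(D^*)}$. Hence $\|A-A^{(K)}\|_{(1)}\le\|A\|_{(v)}/\uv(K)\to0$. In both cases \eqref{K} holds for large $K$.

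\textbf{Step 2.} For $r\ge n+K$ we have $(I-P_r)A^{(K)}P_n=0$. So for $y=P_ny$,
\[
\|P_rAy\|_2\ge\|Ay\|_2-\|(A-A^{(K)})y\|_2\ge\frac{\|y\|_2}{2\|A\inv\|_{op}} .
\]
Thus $D_{r,n}$ is invertible on the range of $P_n$, and $\|D_{r,n}\inv\|_{op}\le4\|A\inv\|_{op}^2$. With $|A|=(|a_{kl}|)$, all the matrices $D_{r,n}$ are dominated entrywise by $E=|A|^*|A|\in\cA$. Lemma~\ref{stack} gives $\sup_{r\ge n+K}\|D_{r,n}\inv\|_\cB<\infty$.

\textbf{Step 3.} Substituting $b=AP_nx+A(x-P_nx)$ into \eqref{lsq}, we find
\[
x_{r,n}-P_nx=D_{r,n}\inv P_nA^*P_rA\,(x-P_nx).
\]
By Step~2 the matrices $D_{r,n}\inv P_nA^*P_rA$ are uniformly bounded in $\cB$. The proof is completed as for Lemma~\ref{cea} and Theorem~\ref{quant}.
\end{proof}

\begin{remark}
For the Jaffard class $\cA_s$, condition \eqref{K} holds with $K$ of order $(\|A\|_{\cA_s}\|A\inv\|_{op})^{1/(s-d)}$. The number of equations then exceeds the number of unknowns by $O(n^{d-1})$, whereas \cite[Theorem~16]{GRS} uses about $n^{\alpha d}$ equations with $\alpha>1$. A boundary layer cannot be avoided: if $A$ is the shift by $K$ along a coordinate axis, then $D_{r,n}$ is singular for all $r<n+K$.
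\end{remark}

\begin{remark}
The lower bound in Step~2 is familiar from the rectangular finite section method of Heinemeyer, Lindner, and Potthast \cite{HLP08,Lin10}, where the residual is made small in the norm of the space under consideration. In Theorem~\ref{nonsym} the solution of one linear system is optimal, up to a constant, in all the norms at once.
\end{remark}

\section{Examples}

\begin{example}[The threshold]
For $\gamma>0$ the function $h(t)=\log t/(\log\log t)^\gamma$ is increasing and concave on some interval $[t_0,\infty)$. The weight $v(k)=\exp(h(|k|+t_0)-h(t_0))$ is admissible and radial, and it satisfies (S) by Lemma~\ref{weights}(b). It violates \eqref{poly}. The series in (D) is comparable to
\[
\sum_n\frac1{n\log n\,(\log\log n)^\gamma},
\]
so the statements of Theorem~\ref{main} hold exactly for $\gamma\le1$. They fail for $(1+\log(1+|k|))^s$ for every $s>0$.
\end{example}

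\begin{example}[The GRS condition does not replace (S)]
Let $c_j=j!$ and
\[
\omega(k)=\min\Big\{\sum_ic_{j_i}:\ \sum_ic_{j_i}^2\ge|k|\Big\},
\]
where the minimum runs over all finite lists of indices $j_i\geq 1$. Then $v=e^\omega$ is admissible and radial. We have $|k|^{1/2}\le\omega(k)\le c_j+|k|/c_j$ for every $j$, so $v$ satisfies \eqref{poly} and the GRS condition.

Let $|k|=c_j^2$ and $n\le j$. A list for $nk$ that contains an index larger than $j$ costs at least $(j+1)c_j$. Any other list costs at least $|nk|/c_j=nc_j$. Hence $\omega(nk)=nc_j=n\omega(k)$. Letting $j\to\infty$, we get $\Gamma_n(L)=L^n$, so (S) fails and $\avo$ is not inverse-closed.

The statements about $\avo$ in \cite[Theorems 3(b) and 11]{GRS} are formulated for all admissible weights with \eqref{poly} and the GRS condition. The example shows that they need an additional hypothesis, such as the concavity assumed in \cite{GL06}. By Theorem~\ref{main}, the exact hypothesis is (S).
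\end{example}

\begin{example}[Monotonicity cannot be dropped]\label{exirr}
In view of Theorem~\ref{main}, one may ask whether $\mathrm{(D^*)}$ and (S) characterize inverse-closedness for all admissible weights. We construct a counterexample on $\bZ$. Put
\[
q=81,\qquad n_1=1,\qquad N_j=q^{n_j},\qquad n_{j+1}=N_jn_j,\qquad t_j=n_j/j^2 .
\]

\emph{The tree.} We define finite $q$-ary trees $T_j\subset\{0,1,2,\dots\}$ with $n_j$ generations, starting from $T_1=\{0\}$. The tree $T_{j+1}$ consists of $N_j$ layers of translates of $T_j$, and its first layer is $T_j$ itself. To form the next layer, let $R$ be the least integer larger than all points constructed so far. To the leaves of each translate $y+T_j$ in the current layer attach the translates $y+\sigma R+T_j$, $1\le\sigma\le N_j$, $q$ to each leaf. By the choice of $R$, all translates are disjoint. Let $G_j$ be the set of all numbers $\sigma R$ used in building $T_{j+1}$ from $T_j$. Then $\#G_j\le N_j^2$ and $1\in G_1$.

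\emph{The weight.} Let $\delta(k)$ be the least value of $\sum_it_{j_i}$ over all representations $k=\sum_i\pm g_i$ with $g_i\in G_{j_i}$. Put
\[
\psi(t)=\int_0^t\frac{ds}{\log(e+s)},\qquad v=e^{\psi\circ\delta}.
\]
This weight is admissible and satisfies (S) by Lemma~\ref{weights}(b). Also $\omega\le\delta$.

\emph{The algebra is not inverse-closed.} On $T_j$ we have $\delta\le\sum_{i<j}N_it_i$. An edge added at stage $j$ therefore has $\delta$-length at most $s_j=t_j+\sum_{i<j}N_it_i$. The edges of $\bigcup_j T_j$ that end in a given generation are translates of edges from stage $j$, where $j$ is the largest index such that $n_j$ divides the number of the generation. Since $\sum_{j>i}1/n_j\le2/(N_in_i)$, we obtain $\sum_js_j/n_j\le3\sum_jj^{-2}$. So the tree is short. Proposition~\ref{bad} with $p=1$ gives an invertible $H\in\avo$ with $H\inv\notin\cA^1$.

\emph{Condition $\mathrm{(D^*)}$ holds.} For $t<t_{j+1}$ and an absolute constant $c\geq 1$,
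\[
\#\{\delta\le t\}\le\prod_{i\le j}(2N_i^2+1)^{t/t_i}\le e^{cj^3t}.
\]
Hence $\log v^*(\lceil e^a\rceil)\ge\psi(t)\ge t/\log(e+t)$ for $a=2cj^3t$ and $1\le t<t_{j+1}$. It follows that, for every $j$,
\[
\int_1^\infty\frac{\log v^*(\lceil e^a\rceil)}{a^2}\,da\ge\frac1{2cj^3}\int_1^{t_{j+1}}\frac{dt}{t\log(e+t)}\ge\frac{c'\log\log t_{j+1}}{j^3}.
\]
For large $j$ we have $\log\log t_{j+1}\ge\log n_j\ge n_{j-1}\ge q^{j-2}$. So the integral diverges, and $\mathrm{(D^*)}$ follows from \eqref{cond}.

Thus (iv) does not imply (ii) in Theorem~\ref{main} for general admissible weights. We do not know an explicit criterion that covers all of them.
\end{example}

\end{document}
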